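\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{times}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\bn}{{\mathbb B}_n}
\newcommand{\sn}{{\mathbb S}_n}
\newcommand{\M}{{\mathcal M}}
\newcommand{\mb}{{\mathcal M}_\beta}
\newcommand{\T}{{\mathcal T}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Lifting and Extension for Ideals of Multipliers]
{Lifting and Extension for Ideals of Multipliers\\ on Hardy-Sobolev Spaces}
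\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\beta<n/2$. We prove that a nonzero, closed, finitely generated ideal of
multipliers of the Hardy-Sobolev space $H^2_\beta$ on the unit ball of $\C^n$
never has the lifting property if its zero set has positive dimension. For $n>1$
our method shows that Sarason's lifting theorem fails for every nonconstant inner
function, that Carleson's interpolation theorem fails for every hypersurface
satisfying Carleson's condition, that every nonzero multiplier of the Drury-Arveson
space with closed range is invertible, and that none of these multiplier algebras
is coherent.
\end{abstract}

\maketitle

\section{Introduction}

Write $\bn$ for the unit ball of $\C^n$, $\sn$ for its boundary, and $\|\cdot\|_0$ for
the norm of the Hardy space $H^2$. Given a real number $\beta$, a holomorphic function
on $\bn$ with homogeneous expansion $x=\sum x_k$ belongs to the Hardy-Sobolev space
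$H^2_\beta$ when
$$\sum_{k=0}^\infty(k+1)^{2\beta}\|x_k\|_0^2<\infty.$$
Let $\mb$ be the algebra of pointwise multipliers of $H^2_\beta$, and let $M_\varphi$
be the operator of multiplication by $\varphi\in\mb$. The values $\beta=-1/2$, $0$, and
$(n-1)/2$ give the Bergman, Hardy, and Drury-Arveson spaces, and $\mb=H^\infty$ for
$\beta\le0$.

Cao, He, and Zhu \cite{CHZ} proved that $M_\varphi$ is invertible exactly when
$\inf|\varphi|>0$, and that for $n>1$ it is Fredholm only if it is invertible. The next
case to understand is that of an operator $M_\varphi$ with closed range and a large
cokernel. On the unit disk $\D$ there are two fundamental results about this case.
Sarason's theorem \cite{Sa} says that if $u$ is inner, then every operator on
$H^2\ominus uH^2$ that commutes with the compressed shift is the compression of a
multiplier. Carleson's theorem \cite{Ca} says that if $f\in H^\infty$ and
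$(1-|z|^2)|f'(z)|\ge\delta>0$ at the zeros of $f$, then every bounded function on the
zero set extends to a function in $H^\infty$. We will show that for $n>1$ both
statements fail, and that they fail in every nontrivial instance.

For an ideal $I$ of $\mb$ let $Z(I)$ be its zero set in $\bn$, let $P_I$ be the
orthogonal projection onto $H^2_\beta\ominus\overline{IH^2_\beta}$, and put
$\|g\|_I=\|P_IM_g\|$. The kernel functions at points of $Z(I)$ lie in the range of
$P_I$, so
\begin{equation}
\sup_{Z(I)}|g|\le\|g\|_I\le\dist(g,I),\qquad g\in\mb,
\label{eq1}
\end{equation}
where the distance is measured in the multiplier norm. We say that $I$ has the
{\it lifting property} if there is a constant $A$ such that
$$\dist(g,I)\le A\|g\|_I,\qquad g\in\mb.$$
On the disk, the theorems of Sarason and Carleson both yield this property. Here is
what happens in general.

\begin{thma}
Suppose $\beta<n/2$ and $I$ is a nonzero closed ideal of $\mb$ generated by
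$f_1,\dots,f_k$. Assume that $Z(I)$ has positive dimension, or that $k<n$ and
$\inf(|f_1|+\cdots+|f_k|)=0$. Then $I$ does not have the lifting property.
\end{thma}

\begin{thmb}
Suppose $n>1$, $\beta<n/2$, and $M_\varphi$ is nonzero, has closed range, and is not
invertible. Then some bounded operator on $H^2_\beta\ominus\varphi H^2_\beta$ commutes
with the compressions of all multipliers but is not itself such a compression. This
applies to every nonconstant inner function on the Hardy space. On the Drury-Arveson
space no such $\varphi$ exists.
\end{thmb}

No control on the norm of the lifting is asked for in Theorem B. The Szeg\H o kernel
of the ball is well known not to be a Pick kernel, but this only rules out
norm-preserving liftings for certain subspaces, and it says nothing about a given
subspace $uH^2$.

To state the next result, let $\gamma_z$ be the standard involution of $\bn$ that
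exchanges $0$ and $z$, and let $\widetilde\nabla f(z)=\nabla(f\circ\gamma_z)(0)$ be the
invariant gradient. On the disk, $|\widetilde\nabla f(z)|=(1-|z|^2)|f'(z)|$. Analytic
subsets of $\bn$ are always assumed to be closed in $\bn$.

\begin{thmc}
Suppose $n>1$ and $V$ is a nonempty analytic subset of $\bn$. In each of the following
cases there is a bounded holomorphic function on $V$ that has no extension in $H^\infty$.
\begin{enumerate}
\item[(a)] $V$ has positive dimension, and the ideal of all functions in $H^\infty$ that
vanish on $V$ is nonzero and finitely generated.
\item[(b)] $V$ is the zero set of some $f\in H^\infty$ with
$\inf_V|\widetilde\nabla f|>0$.
\end{enumerate}
Case (a) includes almost every level set of every nonconstant inner function. Case (b)
occurs in $\B_2$, and in case (b) the function can be chosen to have no bounded
extension to any neighborhood of $V$ of fixed Bergman radius.
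\end{thmc}

Part (a) says that the bounded versions of Cartan's theorems A and B, namely finite
generation and extension, cannot hold together on a variety of positive dimension with
nonzero ideal. Recall that a commutative domain is coherent if the intersection of any
two finitely generated ideals is finitely generated.

\begin{thmd}
Suppose $n>1$ and $\beta<n/2$. Then the ideal $z_n\mb\cap(1-z_1)\mb$ is not finitely
generated. In particular, $H^\infty(\B_2)$ and the multiplier algebra of the
Drury-Arveson space in two variables are not coherent.
\end{thmd}

The basic positive result on bounded extension is due to Henkin \cite{He}. It covers
submanifolds that continue past the sphere and meet it transversally. More general
hypersurfaces were treated by Amar \cite{Am2} and by Alexandre and Mazzilli \cite{AM},
with estimates in Hardy spaces or BMO. Commutant lifting holds for all invariant
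subspaces of a complete Pick space \cite{BTV}, which is why Theorem A becomes a
nonexistence theorem for the Drury-Arveson space. The algebra $H^\infty(\D)$ is coherent
\cite{MR}. Noncoherence for $n\ge3$ was proved by Amar \cite{Am1} for $H^\infty$ and by
Sasane \cite{Sas} for the Drury-Arveson multipliers; we know of no earlier result for
$n=2$. We do not characterize the varieties that admit bounded extension, and for
$0<\beta<(n-1)/2$ we do not decide which ideals satisfy the hypotheses of Theorem A.

The reason behind these results is that a variety $V$ of positive dimension through the
origin carries a representing measure on the sphere. Near most of the support of this
measure, $\overline z_j$ turns out to act on $I$ almost as a multiplier would. The lifting
property converts this action into a matrix of true multipliers, and the identity
$\sum z_j\overline z_j=1$ then contradicts the determinant argument familiar from
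Nakayama's lemma. The main technical point is Proposition~\ref{3}. For the ball algebra
it is the tightness property that underlies Henkin's theory of measures; see \cite{CG}
and \cite[Chapter 9]{Ru}. Henkin measures for multiplier algebras were studied in
\cite{BHM, CD}. The idea of testing extension on curves lifted from compact quotients
of the ball, which we use for the example in Theorem C, appears in work of L\'arusson
\cite{La}.

\section{The Toeplitz algebra of $H^2_\beta$}

From now on we fix $\beta<n/2$ and write $\alpha=n-2\beta$, $H=H^2_\beta$, and
$\M=\mb$. The multiplier norm is denoted by $\|\cdot\|_\M$, and $\M$ is identified with
a weakly closed algebra of operators on $H$. The theorems above are unaffected by a
change to an equivalent norm on $H$, so we use
$$\|x\|^2=\sum_{k=0}^\infty w_k\|x_k\|_0^2,\qquad
w_k=\frac{(n)_k}{(\alpha)_k}\sim(k+1)^{2\beta},$$
where $(\alpha)_k=\alpha(\alpha+1)\cdots(\alpha+k-1)$. The reproducing kernel is then
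$$K(z,w)=\frac1{(1-\langle z,w\rangle)^\alpha}.$$
Let $S_j=M_{z_j}$, $\partial_j=\partial/\partial z_j$, and $R=\sum z_j\partial_j$. On
polynomials we have
\begin{equation}
\partial_j=S_j^*(R+\alpha-1).
\label{eq2}
\end{equation}

We will use the following standard facts; see \cite{AMc, Ru, Z}. First,
$\|\varphi\|_\infty\le\|\varphi\|_\M$. Second, for every automorphism $\gamma$ of $\bn$
there is a unitary operator $U$ on $H$ such that $UM_\varphi U^*=M_{\varphi\circ\gamma}$
for all $\varphi\in\M$. Third, say that a sequence in $\M$ {\it converges boundedly} if it
is bounded in $\M$ and converges pointwise on $\bn$. This is the same as convergence in
the weak operator topology, and every bounded sequence has a subsequence that converges
boundedly. By rotation invariance, the Fej\'er means of the homogeneous expansion of
$\varphi$ are polynomials of multiplier norm at most $\|\varphi\|_\M$, and they converge
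boundedly to $\varphi$.

Let $\T$ be the unital $C^*$-algebra generated by $S_1,\dots,S_n$. It contains the ideal
$\K$ of compact operators, and $\T/\K$ is isomorphic to $C(\sn)$, with $S_j$
corresponding to $z_j$; see \cite{GHX}. For an operator $X$ on $H$ let
$$\widehat X(z)=\langle Xk_z,k_z\rangle$$
be its Berezin transform, where $k_z$ is the normalized kernel function. If $X$ is
compact, then $\widehat X(z)\to0$ as $|z|\to1$. If $X=M_pM_q^*$ for polynomials $p$ and
$q$, then $\widehat X=p\overline q$. Hence for every $X\in\T$ the function $\widehat X$
is continuous on the closed ball, and its restriction to $\sn$ is the image of $X$ in
$C(\sn)$.

For $\varphi\in\M$ and $X\in\T$, the Berezin transform of $M_\varphi X$ is
$\varphi\widehat X$. Moreover,
\begin{equation}
M_\varphi X-XM_\varphi\in\K.
\label{eq3}
\end{equation}
Indeed, each $S_j$ is normal in the Calkin algebra, so by Fuglede's theorem $M_\varphi$
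commutes there with $S_j^*$ as well as with $S_j$.

\begin{lem}
For $\zeta\in\sn$ and $0<r<1$ let
$$q_r(z)=\frac{1-r}{1-r\langle z,\zeta\rangle}.$$
Then $\|q_r\|_\M\le1+\|S_1\|$. If $Y\in\T$ and $\widehat Y(\zeta)=0$, then
$\|M_{q_r}Y\|\to0$ as $r\to1$.
\label{1}
\end{lem}

\begin{proof}
The bound follows from $(1+r)q_r=1-r\langle\gamma_{r\zeta},\zeta\rangle$ and the
invariance of the multiplier norm. Since $\alpha>0$,
$$\|q_r\|^2\le C(1-r)^2\sum_{k=0}^\infty(k+1)^{1-\alpha}r^{2k}\to0.$$
Thus $M_{q_r}\to0$ on polynomials, and hence strongly. It follows that the operators
$Y\in\T$ with $\|M_{q_r}Y\|\to0$ form a closed right ideal containing $\K$. This right
ideal contains multiplication by $1-\langle z,\zeta\rangle$, because
$$(1-\langle z,\zeta\rangle)q_r=\frac{1-r}r\,(1-q_r).$$
Its image in $C(\sn)$ is therefore a closed ideal containing a function that vanishes
only at $\zeta$. Such an ideal contains every function that vanishes at $\zeta$.
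\end{proof}

\section{A compactness theorem}

In this section we show that if a multiplier $u$ has only high frequencies, then
$S_j^*M_u$ is close in norm to a multiplication operator. Fix $j$. For a polynomial $u$
with $u(0)=0$, let
$$h(z)=\int_0^1u(tz)\,\frac{dt}t,\qquad L(u)=S_j^*M_u-M_{\partial_jh},$$
so that $Rh=u$. The function $\partial_jh$ is Leibenson's solution of Gleason's problem
\cite[Section 6.6]{Ru}.

\begin{lem}
Let $c=1/(2+2|\beta|)$. There is a constant $C=C(n,\beta)$ such that
$$\|L(u)\|\le Cm^{-c}\|u\|_\M$$
whenever $m\ge1$ and all homogeneous terms of $u$ have degrees in $[m,4m]$.
\label{2}
\end{lem}

\begin{proof}
Assume that $\|u\|_\M=1$. The $\M$-valued polynomial $\lambda\mapsto u(\lambda\,\cdot)$ has
norm $1$ on the unit circle and vanishes to order at least $m$ at the origin. By the
Schwarz lemma, $\|u(t\,\cdot)\|_\M\le t^m$. Therefore
$$\|h\|_\infty\le\|h\|_\M\le1/m.$$
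Put $l=m^{1-c}$. We estimate $L(u)x$ separately for polynomials $x$ whose terms have
degree at most $l$, and for those whose terms have degree greater than $l$.

Inserting (\ref{eq2}) into $\partial_j(hx)=(\partial_jh)x+h\,\partial_jx$ gives
$$L(u)x=(M_hS_j^*-S_j^*M_h)(R+\alpha-1)x.$$
So in the first case
$$\|L(u)x\|\le C\,\frac lm\,\|x\|=Cm^{-c}\|x\|.$$

For the second case we begin with an estimate in the Hardy space. Every $g\in H^\infty$
satisfies
$$(1-|z|^2)\left(|\nabla g(z)|^2-|Rg(z)|^2\right)=|\widetilde\nabla g(z)|^2
\le\|g\|_\infty^2.$$
Take $r^2=1-1/(2m)$ and $g(z)=h(z/r)$. As $h$ has degree at most $4m$, we have
$\|g\|_\infty\le r^{-4m}\|h\|_\infty\le4/m$. Evaluating at $z=r\zeta$ with $\zeta\in\sn$,
we find that
$$\sum_{i=1}^n|\partial_ih(\zeta)-\overline\zeta_iu(\zeta)|^2
=|\nabla h(\zeta)|^2-|Rh(\zeta)|^2\le\frac{32}m.$$
Let $P$ be the Szeg\H o projection and let $By=P(\overline z_jy)$. On homogeneous
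polynomials of degree $k\ge1$ we have $B=\partial_j/(k+n-1)$ and
$S_j^*=\partial_j/(k+\alpha-1)$. Thus $\|(S_j^*-B)y\|_0\le Cm^{-1}\|y\|_0$ if all terms of
$y$ have degree at least $m$. Since
$$L(u)x=(S_j^*-B)(ux)+P\left[(\overline z_ju-\partial_jh)x\right],$$
we obtain
\begin{equation}
\|L(u)x\|_0\le Cm^{-1/2}\|x\|_0
\label{eq4}
\end{equation}
for every polynomial $x$.

Now suppose that all terms of $x$ have degree greater than $l$. Split $x$ into pieces
$x^{(i)}$ with degrees in the intervals
$$\Delta_0=(l,8m],\qquad \Delta_i=(2^{i+2}m,2^{i+3}m],\quad i\ge1.$$
The operator $L(u)$ raises degrees by an amount between $0$ and $4m$, so $L(u)x^{(i)}$
has degrees in $\Delta_i\cup\Delta_{i+1}$. On this set the weights $w_k$ vary by a factor
of at most $C(m/l)^{2|\beta|}$. Each degree occurs in at most two of the polynomials
$L(u)x^{(i)}$, so (\ref{eq4}) gives
$$\|L(u)x\|\le C(m/l)^{|\beta|}m^{-1/2}\|x\|=Cm^{-c}\|x\|.$$
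The two cases together prove the lemma.
\end{proof}

\begin{prop}
Suppose $X\in\T$ and $u_m\to0$ boundedly. Then $\dist(XM_{u_m},\M)\to0$.
\label{3}
\end{prop}

\begin{proof}
The operators $X$ for which this holds for all such sequences form a closed linear space
containing $\M$. This space is an algebra. In fact, if $\|YM_{u_m}-M_{v_m}\|\to0$, then
$v_m\to0$ boundedly, and $XYM_{u_m}-XM_{v_m}\to0$ in norm. So it is enough to consider
$X=S_j^*$.

For $u\in\M$ let $u^{(0)}$ be the part of $u$ of degree at most $1$. For $i\ge1$ let
$u^{(i)}$ be obtained by multiplying the $k$-th homogeneous term of $u$ by $\chi_i(k)$,
where $\chi_i$ is the tent function that equals $1$ at $2^i$ and is supported on
$[2^{i-1},2^{i+1}]$. The sums $u^{(0)}+\cdots+u^{(N)}$ are de la Vall\'ee-Poussin means
of $u$. They converge boundedly to $u$, and $\|u^{(i)}\|_\M\le6\|u\|_\M$. The operator
$$S_j^*M_{u^{(0)}+\cdots+u^{(N)}}-S_j^*M_{u^{(0)}}-\sum_{i=1}^NL(u^{(i)})$$
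belongs to $\M$. Letting $N\to\infty$ and using Lemma~\ref{2}, we get
$$\dist(S_j^*M_u,\M)\le C\sum_{i=0}^\infty2^{-ci}\|u^{(i)}\|_\M.$$
Apply this to $u=u_m$. For each fixed $i$ the polynomials $u_m^{(i)}$ have bounded degree
and their coefficients tend to $0$. The result follows by dominated convergence.
\end{proof}

\section{Multipliers that are small on an analytic set}

Throughout this section $V$ is an irreducible analytic subset of $\bn$ of positive
dimension with $0\in V$. By the maximum principle,
$$|h(0)|\le\max_{V\cap t\sn}|h|,\qquad 0<t<1,$$
for every $h$ holomorphic on $V$. The Hahn-Banach theorem then provides probability
measures $\rho_t$ on $V\cap t\sn$ such that
\begin{equation}
\int h\,d\rho_t=h(0)
\label{eq5}
\end{equation}
for all such $h$. Fix a sequence of values $t\to1$ along which $\rho_t$ converges weak-*
to a measure $\rho$; limits involving $\rho_t$ will be taken along this sequence. Then
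$\rho$ is a probability measure on $\sn$, and $\int h\,d\rho=h(0)$ whenever $h$ is
holomorphic near the closed ball.

\begin{lem}
Suppose $f\in\M$, $\eps>0$, and $|f|\le\eps$ on $V$. For every $\eta>0$ there are a
compact set $E\subset\sn$ with $\rho(E)>1-\eta$ and polynomials $p_m$ such that $p_m\to f$
boundedly and $|p_m|\le2\eps$ on $E$.
\label{4}
\end{lem}

\begin{proof}
Choose polynomials $s_m$ that converge boundedly to $f$ and converge weakly in
$L^2(\rho)$ to some $\phi$. We claim that $|\phi|\le\eps$ almost everywhere.

Let $X\in\T$ and $u_m=f-s_m$. By Proposition~\ref{3} there are $g_m\in\M$ such that
$$\delta_m=\|XM_{u_m}-M_{g_m}\|\to0,$$
and then $g_m(0)\to0$. Taking Berezin transforms and using (\ref{eq3}), we get
$$\limsup_{|z|\to1}|u_m(z)\widehat X(z)-g_m(z)|\le\delta_m.$$
Integrate against $\rho_t$, apply (\ref{eq5}) to $g_m$, and let $t\to1$. Since
$|f|\le\eps$ on the support of $\rho_t$, the result is
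$$\left|\int s_m\widehat X\,d\rho\right|\le\eps\int|\widehat X|\,d\rho+|g_m(0)|+\delta_m.$$
Every $b\in C(\sn)$ is the restriction of some $\widehat X$. Thus
$|\int\phi b\,d\rho|\le\eps\int|b|\,d\rho$ for all such $b$, and the claim follows.

By Mazur's theorem there are convex combinations $p_m$ of $s_m,s_{m+1},\dots$ that
converge to $\phi$ in $L^2(\rho)$. They still converge boundedly to $f$. By Egorov's
theorem, a subsequence converges uniformly on a compact set $E$ with $\rho(E)>1-\eta$ on
which $|\phi|\le\eps$. It remains to discard finitely many terms.
\end{proof}

The next result is the precise sense in which $\overline z_j$ acts like a multiplier.

\begin{prop}
Suppose $f\in\M$, $E\subset\sn$ is compact, and there are polynomials $p_m$ such that
$p_m\to f$ boundedly and $|p_m|\le2\eps$ on $E$, where $\eps>0$. Then for $1\le j\le n$
there exist $X\in\T$ and $g\in\M$ such that
$$\|X\|\le2,\qquad \widehat X=\overline z_j\ \text{ on }E,\qquad
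\|M_fX-M_g\|\le3\eps.$$
\label{5}
\end{prop}

\begin{proof}
Choose $b_l\in C(\sn)$ such that $|b_l|\le1$, $b_l=\overline z_j$ on $E$, and $b_l\to0$
pointwise off $E$. Choose $X_l\in\T$ with $\|X_l\|\le2$ and $\widehat X_l=b_l$ on $\sn$.
Let $\Pi_l$ be the projection onto the polynomials of degree at most $l$. Replacing $X_l$
by $X_l(1-\Pi_l)$, we may assume that $X_l\to0$ strongly. We will show that some convex
combination $X$ of the $X_l$ has the required properties.

If not, the Hahn-Banach theorem gives a linear functional $\nu$ of norm $1$ on $B(H)$
that annihilates $\M$ and satisfies
\begin{equation}
\operatorname{Re}\nu(M_fX_l)\ge3\eps,\qquad l\ge1.
\label{eq6}
\end{equation}
On $\K$ the functional $\nu$ is given by a trace class operator $D$. Hence there is a
measure $\mu$ on $\sn$ such that
$$\nu(Y)=\tr(DY)+\int\widehat Y\,d\mu,\qquad Y\in\T.$$
The integral equals $\lim_l\nu(Y(1-\Pi_l))$, so $\|\mu\|\le1$. Let $\phi$ be a weak-*
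cluster point of $\{p_m\}$ in $L^\infty(|\mu|)$. Then $|\phi|\le2\eps$ almost everywhere
on $E$.

Fix $l$. Since $\nu$ annihilates $\M$, Proposition~\ref{3} applied to $f-p_m$ shows that
$$\nu(X_lM_f)=\lim_{m\to\infty}\nu(X_lM_{p_m})=\tr(DX_lM_f)+\int b_l\phi\,d\mu.$$
By (\ref{eq3}), the commutator of $M_f$ and $X_l$ is compact. Adding the value of $\nu$
on this commutator, we obtain
$$\nu(M_fX_l)=\tr(DM_fX_l)+\int b_l\phi\,d\mu.$$
As $l\to\infty$, the first term tends to $0$ and the second tends to
$\int_E\overline z_j\phi\,d\mu$, whose modulus is at most $2\eps$. This contradicts
(\ref{eq6}).
\end{proof}

\section{Finitely generated ideals}

Let $I$ be a nonzero closed ideal of $\M$ generated by $f_1,\dots,f_k$. By the open
mapping theorem there is a constant $B$ such that every $y\in I$ can be written as
\begin{equation}
y=\sum_{l=1}^ky_lf_l,\qquad \|y_l\|_\M\le B\|y\|_\M.
\label{eq7}
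\end{equation}
We normalize the generators so that $\|f_i\|_\M\le1$, and we put
$$\omega(q)=\max_i\|qf_i\|_\M,\qquad q\in\M.$$

\begin{lem}
We have $\|q\|_\infty\le kB\,\omega(q)$ for all $q\in\M$.
\label{6}
\end{lem}

\begin{proof}
Let $s\in\M$. Apply (\ref{eq7}) to $y=sf_i$ and multiply by $q$. This gives
$\omega(sq)\le kB\,\omega(s)\omega(q)$, and so by induction
$$|q(z)|^m|f_i(z)|\le\omega(q^m)\le(kB\,\omega(q))^m.$$
Taking $m$-th roots proves the inequality on the dense set where some $f_i$ is nonzero.
\end{proof}

We are now ready for the main theorem.

\begin{thm}
Suppose that for every $\eps>0$ there is an analytic subset of $\bn$ of positive dimension
on which $|f_i|\le\eps$ for all $i$. Then $I$ does not have the lifting property.
\label{7}
\end{thm}

\begin{proof}
Assume that $I$ has the lifting property with constant $A$. In this proof $C$ denotes
constants that depend only on $n$, $\beta$, $k$, $A$, and $B$.

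Fix $\eps\in(0,1)$, and choose an irreducible analytic set $V$ of positive dimension on
which $|f_i|\le\eps$ for all $i$. Composing the generators with an automorphism changes
neither their norms nor the constants $A$ and $B$, so we may assume that $0\in V$. Let
$\rho$ be the measure of Section 4. Apply Lemma~\ref{4} to each $f_i$ with $\eta=\eps/k$,
intersect the resulting sets, and use Proposition~\ref{5}. We obtain a compact set
$E\subset\sn$ with $\rho(E)>1-\eps$, operators $X_{ij}\in\T$, and multipliers $g_{ij}$
such that
$$\|X_{ij}\|\le2,\qquad\widehat X_{ij}=\overline z_j\ \text{ on }E,\qquad
\|M_{f_i}X_{ij}-M_{g_{ij}}\|\le3\eps$$
for $1\le i\le k$ and $1\le j\le n$.

Since $P_IM_{f_i}=0$, we have $\|g_{ij}\|_I\le3\eps$. By the lifting property there are
$y_{ij}\in I$ with
\begin{equation}
\|M_{f_i}X_{ij}-M_{y_{ij}}\|\le C\eps.
\label{eq8}
\end{equation}
In particular $\|y_{ij}\|_\M\le C$, and by (\ref{eq7}),
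$$y_{ij}=\sum_{l=1}^kG^j_{il}f_l,\qquad\|G^j_{il}\|_\M\le C.$$
Consider the $k\times k$ matrix $G=z_1G^1+\cdots+z_nG^n$ and the function
$$p=\det(1-G).$$
Then $p(0)=1$ and $\|p\|_\M\le C$. We will show that $p$ is small near $E$.

Let $F$ be the column with entries $f_i$. The entries of $(1-G)F$ are
$$e_i=f_i-\sum_{j=1}^nz_jy_{ij}.$$
Put $Y_i=1-\sum_jS_jX_{ij}$. By (\ref{eq8}),
$$\|M_{e_i}-M_{f_i}Y_i\|\le C\eps.$$
Moreover, $\widehat Y_i=1-\sum_j|z_j|^2=0$ on $E$. Fix $\zeta\in E$ and let $q_r$ be as in
Lemma~\ref{1}. Since $M_{q_r}$ commutes with $M_{f_i}$, that lemma gives
$$\|q_re_i\|_\M\le\|M_{q_r}Y_i\|+C\eps\le C\eps,\qquad 1\le i\le k,$$
for some $r<1$. Multiplying $(1-G)F$ by the adjugate of $1-G$, we see that each $pf_i$ is
a combination of $e_1,\dots,e_k$ with coefficients of multiplier norm at most $C$. Hence
$\omega(q_rp)\le C\eps$, and Lemma~\ref{6} gives $\|q_rp\|_\infty\le C\eps$. But
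$q_r(t\zeta)\to1$ as $t\to1$. Therefore
$$\limsup_{t\to1}|p(t\zeta)|\le C\eps,\qquad\zeta\in E.$$

For every $t<1$ we have $\int p(t\zeta)\,d\rho(\zeta)=p(0)=1$. By Fatou's lemma,
$$1\le C\eps+\|p\|_\infty\,\rho(\sn-E)\le C\eps.$$
This is impossible when $\eps$ is small.
\end{proof}

Theorem A follows at once. If $Z(I)$ has positive dimension, we use $Z(I)$ itself for every
$\eps$. If $k<n$, then every nonempty level set of $(f_1,\dots,f_k)$ has dimension at least
$n-k>0$, and we use level sets through points where the generators are small.

The next two results contain Theorem B.

\begin{thm}
Suppose $n>1$ and $M_\varphi$ is nonzero, has closed range, and is not invertible. Then
there is an operator on $H\ominus\varphi H$ that is a norm limit of compressions of
multipliers but is not the compression of any multiplier.
\label{8}
\end{thm}

\begin{proof}
Let $I=\varphi\M$. The range of $P_I$ is $H\ominus\varphi H$, and $g\mapsto P_IM_gP_I$ is
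a homomorphism with $\|P_IM_gP_I\|=\|g\|_I$. If $g$ is in its kernel, then
$gH\subset\varphi H$, so $g/\varphi$ is a multiplier. Thus the kernel is $I$, and $I$ is
closed. By \cite[Theorem A]{CHZ} we have $\inf|\varphi|=0$. Our Theorem A now says that the
induced injection of $\M/I$ into the operators on $H\ominus\varphi H$ is not bounded below.
Therefore its range is not closed.
\end{proof}

An operator as in Theorem~\ref{8} clearly commutes with the compressions of all
multipliers.

\begin{thm}
Suppose $(n-1)/2\le\beta<n/2$, $f_1,\dots,f_k\in\M$, and the subspace
$N=f_1H+\cdots+f_kH$ is closed and nonzero. Then the common zeros of $f_1,\dots,f_k$ are
isolated. If $k<n$, then $N=H$. In particular, for $n>1$ every nonzero multiplication
operator with closed range is invertible.
\label{9}
\end{thm}

\begin{proof}
Here $0<\alpha\le1$, so $K$ is a complete Pick kernel. We use two theorems that hold for
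such kernels; see \cite{BTV} and \cite[Chapter 8]{AMc}. The factorization theorem says
that if $M_gM_g^*\le c\sum M_{f_i}M_{f_i}^*$ for some constant $c$, then $g$ belongs to the
ideal $I$ generated by the $f_i$. The commutant lifting theorem says that an operator on
$N^\perp$ commuting with the compressions of all multipliers is the compression of a
multiplier of the same norm.

By the first theorem and Douglas's range inclusion lemma,
$$I=\{g\in\M:gH\subset N\}.$$
So $I$ is closed. By the second theorem, for each $g\in\M$ there is $g'\in\M$ with
$\|g'\|_\M=\|g\|_I$ and $(g-g')H\subset N$. So $I$ has the lifting property. According to
Theorem A, the set $Z(I)$ is discrete, and if $k<n$, then $\sum|f_i|$ is bounded below. In
the latter case $N=H$ by the corona theorem of Costea, Sawyer, and Wick \cite{CSW}.
\end{proof}

\section{The extension problem}

In this section we prove Theorem C. We take $\beta=0$, so that $\M=H^\infty$
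isometrically. For an analytic subset $V$ of $\bn$, let $I(V)$ be the ideal of functions
in $H^\infty$ that vanish on $V$. The bounded holomorphic functions on $V$ form a Banach
space $H^\infty(V)$, since uniform limits of holomorphic functions on an analytic set are
holomorphic \cite[Chapter V]{GR}.

\begin{thm}
If $V$ has positive dimension and $I(V)$ is nonzero and finitely generated, then the
restriction map $H^\infty\to H^\infty(V)$ is not onto.
\label{10}
\end{thm}

\begin{proof}
The ideal $I=I(V)$ is closed and $V\subset Z(I)$. If the restriction map were onto, then
the open mapping theorem and (\ref{eq1}) would give
$$\dist(g,I)\le A\sup_V|g|\le A\|g\|_I,\qquad g\in H^\infty.$$
This contradicts Theorem A.
\end{proof}

Nonconstant inner functions exist on every ball, by the theorem of Aleksandrov and L\o w;
see \cite{Ru2}. The proof of the following corollary is Frostman's classical argument.

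\begin{cor}
Suppose $n>1$ and $u$ is a nonconstant inner function on $\bn$. For almost every $c\in\D$,
the set $V=\{u=c\}$ is a nonempty smooth hypersurface that carries a bounded holomorphic
function with no extension in $H^\infty$.
\label{11}
\end{cor}

\begin{proof}
Let $\sigma$ be the normalized surface measure on $\sn$, and put
$$u_c=\frac{u-c}{1-\overline cu},\qquad
m(c,t)=\int_{\sn}\log\frac1{|u_c(t\zeta)|}\,d\sigma(\zeta).$$
The function $m(c,t)$ is nonnegative and nonincreasing in $t$, and its integral over
$c\in\D$ with respect to area equals
$$\frac\pi2\int_{\sn}\left(1-|u(t\zeta)|^2\right)d\sigma(\zeta),$$
which tends to $0$ as $t\to1$. So for almost every $c$ we have $m(c,t)\to0$, and by Sard's
theorem we may also assume that $c$ is a regular value of $u$.

For such $c$ and $g\in I(V)$, the quotient $g/u_c$ is holomorphic. Comparing the
subharmonic function $\log|g/u_c|$ with its Poisson integral over $t\sn$, we get
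$$\log|g(z)/u_c(z)|\le\log\|g\|_\infty+C_z\,m(c,t)$$
for $t$ close to $1$. Hence $|g/u_c|\le\|g\|_\infty$ and $I(V)=u_cH^\infty$. The set $V$ is
nonempty, for otherwise the choice $g=1$ would give $|u_c|\ge1$. Now apply
Theorem~\ref{10}.
\end{proof}

Under Carleson's condition we do not need to know anything about $I(V)$, and the
obstruction is already present close to $V$. For $0<r<1$ let
$$V_r=\bigcup_{z\in V}\gamma_z(r\bn).$$
These are the neighborhoods of $V$ of fixed radius in the Bergman metric.

\begin{thm}
Suppose $n>1$, $f\in H^\infty$, the zero set $V$ of $f$ is nonempty, and
$|\widetilde\nabla f|\ge\delta>0$ on $V$. Then some function in $H^\infty(V)$ has no
bounded holomorphic extension to any of the sets $V_r$.
\label{12}
\end{thm}

\begin{proof}
The range of each restriction map $H^\infty(V_r)\to H^\infty(V)$ is either everything or a
set of first category. By Baire's theorem it suffices to show that none of these maps is
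onto. So assume that every $h\in H^\infty(V)$ extends to $V_r$ with norm at most
$A\sup_V|h|$. We may also assume that $\|f\|_\infty\le1$ and $0\in V$. Constants $C$ below
depend only on $n$, $r$, $\delta$, and $A$.

The set $V$ is a smooth hypersurface. Let $\rho_t$ and $\rho$ be the measures of Section 4
for its component through the origin. Given $\eps>0$, Lemma~\ref{4} and
Proposition~\ref{5} provide a compact set $E$ with $\rho(E)>1-\eps$, operators
$X_j\in\T$, and functions $g_j\in H^\infty$ such that $\|X_j\|\le2$,
$\widehat X_j=\overline z_j$ on $E$, and
$$|f\widehat X_j-g_j|\le3\eps\quad\text{on }\bn.$$
The last inequality comes from taking Berezin transforms. It shows that $|g_j|\le3\eps$ on
$V$. Subtracting from $g_j$ a small extension of its restriction to $V$, we obtain a
holomorphic function $y_j$ on $V_r$ that vanishes on $V$ and satisfies
$|f\widehat X_j-y_j|\le C\eps$ on $V_r$. Put
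$$p=1-\sum_{j=1}^n\frac{z_jy_j}f,\qquad\psi=1-\sum_{j=1}^nz_j\widehat X_j.$$
Then $p$ is holomorphic on $V_r$, $p(0)=1$, and $|pf|\le|\psi|+C\eps$ on $V_r$. The function
$\psi$ is continuous on the closed ball, is bounded by $1+2n$, and vanishes on $E$.

At a point $z\in V$ we have $\widetilde\nabla(pf)(z)=p(z)\widetilde\nabla f(z)$. By Cauchy's
estimate,
$$|p(z)|\le\frac1{r\delta}\sup_{\gamma_z(r\bn)}|pf|\le C\sup_{\gamma_z(r\bn)}|\psi|+C\eps.$$
The Euclidean diameter of $\gamma_z(r\bn)$ tends to $0$ as $|z|\to1$. Therefore (\ref{eq5})
gives
$$1\le\limsup_{t\to1}\int|p|\,d\rho_t\le C\int|\psi|\,d\rho+C\eps\le C\eps,$$
which is false for small $\eps$.
\end{proof}

It is not obvious that Carleson's condition can be satisfied when $n>1$. For example, the
coordinate function $z_n$ does not satisfy it. An example comes from algebraic geometry.

\begin{prop}
There is a bounded holomorphic function $f$ on $\B_2$ whose zero set $V$ is nonempty and
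satisfies $\inf_V|\widetilde\nabla f|>0$.
\label{13}
\end{prop}

\begin{proof}
Let $\ell_1,\dots,\ell_6$ be linear forms that define the six lines joining four points of
${\mathbb P}^2$ in general position. Hirzebruch \cite{Hi} showed that the minimal
desingularization $Y$ of the covering of ${\mathbb P}^2$ obtained by adjoining fifth roots
of all the quotients $\ell_i/\ell_1$ is a surface of general type with $c_1^2=3c_2$, and
hence that $Y=\B_2/\Gamma$ for a discrete group $\Gamma$ of automorphisms acting freely.

Three of the lines are concurrent, so we may assume that $\ell_1+\ell_2+\ell_3=0$. Then
$$\pi=\left(1:(\ell_2/\ell_1)^{1/5}:(\ell_3/\ell_1)^{1/5}\right)$$
is a nonconstant rational map from $Y$ to the Fermat curve
$\Sigma=\{x_0^5+x_1^5+x_2^5=0\}$. Since $\Sigma$ has genus $6$, the map $\pi$ is
holomorphic, and it lifts to a holomorphic map $f:\B_2\to\D$ of the universal coverings.
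After composing with an automorphism of $\D$, we may assume that $f$ takes the value $0$
and that $0$ lies over a regular value of $\pi$.

For each $\gamma\in\Gamma$, the function $f\circ\gamma$ is $f$ followed by an automorphism
of $\D$. Hence $|\widetilde\nabla f|/(1-|f|^2)$ descends to a continuous function on $Y$,
which vanishes only at critical points of $\pi$. The set $V$ lies over a single fiber of
$\pi$, and this fiber is compact and contains no critical points. So
$|\widetilde\nabla f|$ is bounded below on $V$.
\end{proof}

\section{Coherence}

We return to an arbitrary $\beta<n/2$ and assume that $n>1$. Write $z=(z',z_n)$, and let
$I_0$ be the closed ideal of all multipliers that vanish on the hyperplane $z_n=0$.

\begin{lem}
The ideal $I_0$ has the lifting property. Consequently, it is not finitely generated.
\label{14}
\end{lem}

\begin{proof}
Let $g\in\M$, $c=\|g\|_{I_0}$, and $g_0(z)=g(z',0)$. The kernel functions at points of the
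hyperplane lie in the range of $P_{I_0}$, where $M_g^*$ has norm $c$. Therefore the kernel
$$\frac{c^2-g_0(z)\overline{g_0(w)}}{(1-\langle z',w'\rangle)^\alpha}$$
is positive semidefinite. So is the kernel
$$\left(1-\frac{z_n\overline w_n}{1-\langle z',w'\rangle}\right)^{-\alpha},$$
as one sees from the binomial series. The product of the two is
$(c^2-g_0(z)\overline{g_0(w)})K(z,w)$, so $\|g_0\|_\M\le c$. Since $g-g_0\in I_0$, the
lifting property holds with $A=1$. The second assertion follows from Theorem A.
\end{proof}

A rescaling at the point $(1,0,\dots,0)$ now gives Theorem D.

\begin{thm}
The ideal $z_n\M\cap(1-z_1)\M$ is not finitely generated.
\label{15}
\end{thm}

\begin{proof}
This ideal equals $(1-z_1)J$, where
$$J=\{x\in\M:(1-z_1)x\in z_n\M\}\subset I_0.$$
Suppose that $J$ is generated by $x_1,\dots,x_k$. It is a Banach module over $\M$ under the
norm
$$\|x\|_J=\|x\|_\M+\|(1-z_1)x/z_n\|_\M.$$
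So there is a constant $B$ such that every $x\in J$ can be written as $\sum c_ix_i$ with
$\|c_i\|_\M\le B\|x\|_J$.

For $0<r<1$ let $\tau_r$ be the involution $\gamma_{(r,0,\dots,0)}$, that is,
$$\tau_r(z)=\left(\frac{r-z_1}{1-rz_1},\,-\frac{\sqrt{1-r^2}\,z_2}{1-rz_1},\,\dots,\,
-\frac{\sqrt{1-r^2}\,z_n}{1-rz_1}\right).$$
It preserves the hyperplane $z_n=0$, and
$$\frac{1-z_1}{z_n}\circ\tau_r=-\sqrt{\frac{1-r}{1+r}}\,\frac{1+z_1}{z_n}.$$
Choose a sequence of values $r\to1$ along which each $x_i\circ\tau_r$ converges boundedly,
say to $f_i\in I_0$.

Let $p=z_np_1$ be a polynomial in $I_0$. By the last formula and the invariance of the
multiplier norm, $p\circ\tau_r$ belongs to $J$ and
$$\|p\circ\tau_r\|_J=\|p\|_\M+\sqrt{\frac{1-r}{1+r}}\,\|(1+z_1)p_1\|_\M.$$
Express $p\circ\tau_r$ in terms of the generators of $J$, compose with $\tau_r$, and let
$r\to1$ along a subsequence for which the coefficients converge boundedly. We obtain
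$$p=\sum_{i=1}^kc_if_i,\qquad\|c_i\|_\M\le B\|p\|_\M.$$
The Fej\'er means of any $y\in I_0$ are polynomials in $I_0$ of norm at most $\|y\|_\M$. One
more passage to the limit shows that $y$ is in the ideal generated by $f_1,\dots,f_k$.
Thus $I_0$ is finitely generated, contrary to Lemma~\ref{14}.
\end{proof}

\end{document}
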